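\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\Mod{\operatorname{Mod}}
\newcommand\Map{\operatorname{Map}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Ho{\operatorname{Ho}}
\newcommand\Ex{\operatorname{Ex}}
\newcommand\colim{\operatorname*{colim}}
\newcommand\op{\mathrm{op}}
\newcommand\SSet{\mathbf{SSet}}
\newcommand\Cat{\mathbf{Cat}}
\newcommand\bz{\mathbb Z}
\newcommand\cb{\mathcal B}
\newcommand\cc{\mathcal C}
\newcommand\cd{\mathcal D}
\newcommand\ce{\mathcal E}
\newcommand\cf{\mathcal F}
\newcommand\cg{\mathcal G}
\newcommand\cj{\mathcal J}
\newcommand\cl{\mathcal L}
\newcommand\cm{\mathcal M}
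\newcommand\crr{\mathcal R}
\newcommand\ct{\mathcal T}
\newcommand\cv{\mathcal V}

\begin{document}
\title{Limit theories admitting rigidification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosick\'y extended the rigidification theorem of Badzioch and Bergner to theories with limits weighted by a class $\Phi$ of finitely presentable cofibrant weights. He assumed a colimit decomposition of cofibrant weights and a fibrant approximation functor preserving $\Phi$-limits. We rigidify finite homotopy limit theories over any finitely tractable monoidal model category without such a functor, which for simplicial sets does not exist. Over simplicial sets, we determine all classes $\Phi$ whose locally fibrant, Cauchy complete theories can be rigidified. Apart from absolute limits and certain classes of products, they are the classes generating homotopy pullbacks and free loop objects.
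\end{abstract}

\maketitle

\section{Introduction}

A homotopy algebra of an algebraic theory is a functor preserving finite products up to weak equivalence. Badzioch \cite{Ba} and Bergner \cite{Be} showed that, over simplicial sets, such algebras have the same homotopy theory as the strict ones. Rosick\'y \cite{R} studied the same problem for theories which are enriched in a monoidal model category $\cv$ and have limits weighted by a class $\Phi$ of finitely presentable cofibrant weights. His main theorem \cite[3.3]{R} gives a Quillen equivalence between strict and homotopy models when all objects of $\cv$ are cofibrant, under two further assumptions. First, each cofibrant weight must be obtainable from $\Phi$, up to weak equivalence, by $\Phi$-flat homotopy invariant colimits. Second, $\cv$ must carry a fibrant approximation $\cv$-functor preserving $\Phi$-weighted limits. The first assumption holds for \emph{finite homotopy limit theories}, where $\Phi$ consists of all finitely presentable cofibrant weights \cite[3.4]{R}. Bourke \cite{Bo} verified it for finite products over $\Cat$.

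The second assumption is a serious one. On $\SSet$ there is no such functor once $\Phi$ contains the cotensor with the circle (see \ref{noR}), so \cite{R} does not cover finite homotopy limit theories over simplicial sets. Our first result, Theorem \ref{finite}, removes this assumption: finite homotopy limit theories can be rigidified over every finitely tractable $\cv$. Left properness and cofibrancy of all objects are not needed either. For locally fibrant theories, finiteness can be replaced by any regular cardinal.

Our second result, Theorem \ref{main}, replaces both assumptions, for $\cv=\SSet$, by a necessary and sufficient condition. We consider locally fibrant theories in which idempotents split. All such $\Phi$-theories can be rigidified in exactly three cases:
\begin{enumerate}
\item[(a)] all $\Phi$-limits are absolute;
\item[(b)] all $\Phi$-limits are finite products, and they generate the product of any two objects having morphisms to a common object;
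\item[(c)] up to homotopy retracts, $\Phi$ generates homotopy pullbacks and cotensors with the circle.
\end{enumerate}
In every other case, some homotopy model of some $\Phi$-theory is not weakly equivalent to any fibrant strict model. In particular, among classes containing finite products, there is no rigidification theorem strictly between finite products and all finite homotopy limits. For instance, rigidification fails for finite products together with finite cotensors, contrary to \cite[3.5(2)]{R}. We do not obtain a classification over other bases, or for theories which are not locally fibrant.

Case (b) is a mild extension of the theorem of Badzioch and Bergner, and we prove it by the decomposition method of \cite{R}. The use of \cite{MRV} for finite homotopy limit theories also comes from \cite{R}. Case (c) rests on a description of pullback preserving functors which belongs to the circle of ideas of Par\'e \cite{P} and Rezk \cite{Re}; we include a proof. Caviglia and Horel \cite{CH} proved a different rigidification theorem, for ordinary sketches with finite connected cones. An earlier negative result, for pseudoalgebras of a $2$-monad, is due to Shulman \cite{Sh1}.

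Throughout, $\kappa$ is a regular cardinal and $\cv$ is a \emph{$\kappa$-tractable} symmetric monoidal model category. This means that $\cv$ is locally $\kappa$-presentable as a closed category \cite{K}, that its unit $I$ is cofibrant, and that its cofibrations and trivial cofibrations are generated by morphisms between $\kappa$-presentable cofibrant objects. For $\kappa=\omega$ we say \emph{finitely tractable}. We write $\{G,D\}$ for weighted limits, $G\ast X$ for weighted colimits and $K\cdot X$ for tensors. Fibrations and weak equivalences of $\cv$-functors are always objectwise. A weight is \emph{cofibrant} if it has the left lifting property with respect to trivial fibrations.

\section{Strict and homotopy models}

\begin{defi}\label{theory}
Let $\Phi$ be a class of $\kappa$-presentable cofibrant weights. A \emph{$\Phi$-theory} is a small $\cv$-category $\ct$ which has $\Phi$-weighted limits and for which the projective model structure on $[\ct,\cv]$ exists. For $G:\cd\to\cv$ in $\Phi$ and $D:\cd\to\ct$, the limit cone induces
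$$
\varphi_{G,D}:G\ast\ct(D,-)\to\ct(\{G,D\},-).
$$
A $\cv$-functor $A:\ct\to\cv$ is a \emph{model} if all the morphisms
$$
[\ct,\cv](\varphi_{G,D},A):A\{G,D\}\to\{G,AD\}
$$
are invertible. It is a \emph{homotopy model} if it is fibrant and these morphisms are weak equivalences.
\end{defi}

\begin{rem}\label{basic}
(1) The projective model structure exists if $\ct$ is locally cofibrant or $\cv$ satisfies the monoid axiom \cite[24.4]{Sh}. It makes $[\ct,\cv]$ a model $\cv$-category. Let $Q$ be a cofibrant replacement functor for it, with natural trivial fibrations $QX\to X$; we do not require $Q$ to be enriched.

(2) The $\varphi_{G,D}$ are morphisms between $\kappa$-presentable cofibrant objects, so they form a set up to isomorphism. Hence the models form a locally presentable reflective sub-$\cv$-category $\Mod(\ct)$ of $[\ct,\cv]$. It contains the representables and is closed under $\kappa$-filtered colimits. We write $F$ for the reflector and $\eta$ for the unit.

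(3) A morphism $f$ of $[\ct,\cv]$ is a \emph{local equivalence} if $[\ct,\cv](Qf,Z)$ is a weak equivalence for each homotopy model $Z$. We use the standard properties of this notion (cf.\ \cite{H}, \cite{LR}). Local equivalences contain the weak equivalences and the $\varphi_{G,D}$, have the 2-out-of-3 property, and are stable under retracts and homotopy colimits. The latter include colimits of cofibrant objects weighted by cofibrant weights. A local equivalence between homotopy models is a weak equivalence. When $\cv$ is left proper and $\ct$ is locally cofibrant, local equivalences are the weak equivalences of the left Bousfield localization $\cm_\ct$ of \cite[2.7]{R}, whose fibrant objects are the homotopy models.

(4) Fibrations and trivial fibrations of $[\ct,\cv]$ are stable under $\kappa$-filtered colimits. Thus $\kappa$-filtered colimits are homotopy colimits, and local equivalences are stable under them.
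\end{rem}

The projective model structure on $\Mod(\ct)$ need not exist (see \ref{noR}), so we will use only one of its factorizations. Call a morphism of models \emph{anodyne} if it has the left lifting property with respect to fibrations of models. Anodyne morphisms are generated by the morphisms $F(i\cdot\ct(x,-))$, where $i$ is a generating trivial cofibration of $\cv$. The small object argument gives a natural anodyne morphism $A\to RA$ with $RA$ fibrant, which is a transfinite composite of pushouts of generators. Cotensors of models are computed objectwise. Therefore, if $A\to B$ is anodyne and $Z$ is a fibrant model, then
\begin{equation}\label{tf}
\Mod(\ct)(B,Z)\to\Mod(\ct)(A,Z)\quad\text{is a trivial fibration.}
\end{equation}

\begin{lemma}\label{inv}
{\rm(1)} An anodyne morphism between fibrant models is a weak equivalence.

{\rm(2)} Let $w:X\to X'$ be a local equivalence between cofibrant objects. Let $FX\to B$ and $FX'\to B'$ be anodyne, with $B$ and $B'$ fibrant. Then every extension $g:B\to B'$ of $Fw$ is a weak equivalence.
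\end{lemma}
\begin{proof}
Fix a cylinder $C$ for $I$. For a fibrant model $Z$ and $f,f':B\to Z$, write $f\sim f'$ if the two morphisms $I\to\Mod(\ct)(B,Z)$ are homotopic through $C$. Since $Z^C$ is a path object, $f$ and $f'$ are then equal in $\Ho[\ct,\cv]$.

(1) Such a morphism $j:A\to B$ has a retraction $r$. Since $jr$ and $1_B$ agree on $A$, \eqref{tf} gives $jr\sim 1_B$.

(2) Each fibrant model $Z$ is a homotopy model, so $[\ct,\cv](w,Z)$ is a weak equivalence between fibrant objects. By \eqref{tf}, so is $\Mod(\ct)(g,Z)$. Taking $Z=B$, we find $h:B'\to B$ with $hg\sim 1$. Then $ghg\sim g$, and taking $Z=B'$ gives $gh\sim 1$.
\end{proof}

\begin{defi}
An object $X$ of $[\ct,\cv]$ is \emph{rigidifiable} if the composite $QX\to FQX\to RFQX$ is a local equivalence. We say that $\ct$ \emph{admits rigidification} if every object is rigidifiable.
\end{defi}

\begin{rem}\label{closure}
By \ref{inv}(2), a cofibrant $X$ is rigidifiable if and only if $X\to B$ is a local equivalence for some anodyne $FX\to B$ with $B$ fibrant. In particular, fibrant representables are rigidifiable. Moreover, $RFQ$ sends local equivalences to weak equivalences. So it induces an endofunctor of $\Ho[\ct,\cv]$ receiving a natural transformation from the identity. Hence rigidifiability is invariant under local equivalences and passes to retracts in $\Ho[\ct,\cv]$.
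\end{rem}

\begin{propo}\label{meaning}
If $\ct$ admits rigidification, then the inclusion of fibrant models into homotopy models has an inverse up to zig-zags of natural weak equivalences. In particular, it induces an equivalence of their localizations as $\infty$-categories.

If both $\cm_\ct$ and the projective model structure on $\Mod(\ct)$ exist, then $\ct$ admits rigidification if and only if $F:\cm_\ct\to\Mod(\ct)$ is a Quillen equivalence.
\end{propo}
\begin{proof}
The inverse is $RFQ$, which preserves weak equivalences. For a homotopy model $A$ we have $A\leftarrow QA\to RFQA$. The second morphism is a local equivalence between homotopy models, hence a weak equivalence. For a fibrant model $A$ we have morphisms of fibrant models $RFQA\to RA\leftarrow A$. The second is a weak equivalence by \ref{inv}(1), and the first by 2-out-of-3.

In the second claim, $F$ is left Quillen by \ref{inv}(2), and its right adjoint reflects weak equivalences between fibrant objects. Such an adjunction is a Quillen equivalence if and only if the derived unit is a weak equivalence at all cofibrant objects \cite[1.3.16]{Ho}. This is our definition.
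\end{proof}

\begin{lemma}\label{colim}
Let $\cj$ be a small category and $X:\cj\to[\ct,\cv]$ a projectively cofibrant diagram of rigidifiable objects. There are a diagram $Y$ of fibrant models and an objectwise local equivalence $X\to Y$ with the following property: if the colimit of $Y$ in $[\ct,\cv]$ is a fibrant model and a homotopy colimit, then $\colim X$ is rigidifiable.

In particular, rigidifiable objects are closed under $\kappa$-filtered colimits.
\end{lemma}
\begin{proof}
Apply the small object argument in $\Mod(\ct)^\cj$ to the morphisms $\cj(j,-)\cdot a$, where $a$ is a generating anodyne morphism. We get $FX\to Y$ with $Y$ objectwise fibrant. The evaluation functors and the colimit functor are cocontinuous and send these generators to anodyne morphisms. Thus each $FX_j\to Y_j$ is anodyne, and so $X_j\to Y_j$ is a local equivalence. Under the stated hypothesis, $\colim Y$ is also the colimit in $\Mod(\ct)$. Hence $F\colim X\to\colim Y$ is anodyne, and $\colim X\to\colim Y$ is a local equivalence. Now use \ref{closure}.

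For $\kappa$-filtered $\cj$ the hypothesis always holds, and projectively cofibrant replacement changes the colimit only up to weak equivalence, by \ref{basic}(2) and (4).
\end{proof}

\section{Finite homotopy limit theories}

\begin{theo}\label{finite}
Let $\cv$ be $\kappa$-tractable, let $\Phi$ be the class of all $\kappa$-presentable cofibrant weights, and let $\ct$ be a $\Phi$-theory. If $\kappa=\omega$, or if $\ct$ is locally fibrant, then $\ct$ admits rigidification.
\end{theo}
\begin{proof}
Let $P\in[\ct,\cv]$ be $\kappa$-presentable and cofibrant. Then $P\in\Phi$ and $\eta_P=\varphi_{P,1_\ct}$. So $FP$ is representable and $\eta_P$ is a local equivalence. By \cite[5.1]{MRV}, every cofibrant $X$ is a $\kappa$-filtered colimit of such objects $P$.

If $\ct$ is locally fibrant, the representables are rigidifiable. Hence so is each $P$ by \ref{closure}, and so is $X$ by \ref{colim}.

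Now let $\kappa=\omega$, and call a model \emph{ind-representable} if it is a filtered colimit of representables. Since representables are finitely presentable, such models are closed under filtered colimits. By the first paragraph, $FX$ is ind-representable and $\eta_X$ is a local equivalence. It remains to show that $FX\to RFX$ is a local equivalence.

Let $A=\colim A_s$ be a filtered colimit of representables. Let $A\to A'$ be a pushout in $\Mod(\ct)$ of $F(i\cdot\ct(x,-))$, where $i:K\to L$ is a generating trivial cofibration. The attaching morphism $K\cdot\ct(x,-)\to A$ factors through some $A_{s_0}$, and we may assume that $s_0$ is initial. Form the pushouts
$$
P_s=A_s\sqcup_{K\cdot\ct(x,-)}L\cdot\ct(x,-)
$$
in $[\ct,\cv]$. They are finitely presentable and cofibrant, and $A_s\to P_s$ is a trivial cofibration. Therefore $A'=\colim FP_s$ is ind-representable. Also $A\to A'$ is a local equivalence, being the filtered colimit of the local equivalences $A_s\to P_s\to FP_s$.

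Both conclusions persist at limit ordinals, by \ref{basic}(4). Transfinite induction along the construction of $RFX$ finishes the proof.
\end{proof}

\begin{rem}\label{noR}
Together with \ref{meaning}, this contains \cite[3.4]{R}. It also applies to $\SSet$, where the hypothesis of that theorem cannot be met. Indeed, let $S^1=\Delta^1/\partial\Delta^1$ and let $K$ be a finite simplicial set with $H^1(K;\bz)\neq 0$. Then $(S^1)^K$ has finitely many vertices. But if $X$ is a Kan complex weakly equivalent to $S^1$, then $\pi_0(X^K)=H^1(K;\bz)$ is infinite. So no fibrant approximation functor preserves cotensors with $K$. In particular $\Ex^\infty$, which preserves finite conical limits, does not preserve finite weighted limits as stated in \cite[2.4(2)]{R}.

If $\ct^{\op}$ is the category of finite simplicial sets, the models are the functors $X^{(-)}$. The same count shows that $(S^1)^{(-)}$ has no weak equivalence to a fibrant model. So the projective model structure on $\Mod(\ct)$ does not exist.
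\end{rem}

\section{Simplicial weights}

From now on $\cv=\SSet$ and $\kappa=\omega$. \emph{All $\Phi$-theories are now assumed to be locally fibrant and to have split idempotents.} The first condition ensures that $\Phi$-limits are homotopy limits. The second adds limits which every functor preserves.

Each finitely presentable cofibrant weight is a retract of a finite cell complex with cells $\Delta^m\times\cc(c,-)$; see \cite[4.18]{MRV}. For a small simplicial category $\cc$, let $\Phi^\ast(\cc)$ be the closure of the representables in $[\cc,\SSet]$ under $\Phi$-weighted colimits and retracts. It consists of finitely presentable cofibrant weights and contains the members of $\Phi$ with domain $\cc$. For the terminal category $1$, we regard $\Phi^\ast(1)$ as a class of finite simplicial sets. We write $|P|=P\ast\Delta^0$ for the colimit of a weight $P$.

\begin{lemma}\label{sat}
{\rm(1)} If $P\in\Phi^\ast(\cc)$ and $X:\cc^{\op}\to\Phi^\ast(\cc')$, then $P\ast X\in\Phi^\ast(\cc')$. In particular, $|P|\in\Phi^\ast(1)$.

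{\rm(2)} If $\ct$ is a $\Phi$-theory and $P\in\Phi^\ast(\ct)$, then $FP$ is representable and $\eta_P$ is a local equivalence.

{\rm(3)} A $\Phi$-theory has cotensors with each $K\in\Phi^\ast(1)$, and its models preserve them.
\end{lemma}
\begin{proof}
Claim (1) follows by induction on $P$, because $-\ast X$ is cocontinuous.

Claim (2) holds for representables and passes to retracts, since idempotents split in $\ct$. Suppose that it holds for the values of $X:\cd^{\op}\to\Phi^\ast(\ct)$, and let $G:\cd\to\SSet$ be in $\Phi$. Then $FX\cong\ct(D,-)$ for a diagram $D$. Both morphisms
$$
G\ast X\to G\ast\ct(D,-)\to\ct(\{G,D\},-)
$$
are local equivalences inverted by $F$, so (2) holds for $G\ast X$.

For (3), apply (2) to $K\times\ct(x,-)$. We get an object $z$ with $A(z)\cong A(x)^K$ naturally in the model $A$.
\end{proof}

\begin{lemma}\label{fibre}
Let $P$ be a finitely presentable cofibrant weight. The fibre $P_v$ of $P\to|P|$ over a vertex $v$ is a retract of a representable. In particular, if $|P|$ is discrete, then $P$ is a finite coproduct of retracts of representables.
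\end{lemma}
\begin{proof}
If $P$ is a cell complex, then $|P|$ has one nondegenerate $m$-simplex for each $m$-cell of $P$. The simplices added by a cell lie over the corresponding simplex and its degeneracies. So $P_v$ is a $0$-cell, which is representable. The fibres of a retract of $P$ are retracts of fibres of $P$.
\end{proof}

Let $\Lambda$ be the poset $a\to t\leftarrow b$. On a poset, we write $h_j$ for the covariant functor represented by $j$. Retracts of such functors are again representable. A weight $P$ on $\Lambda$ is \emph{linked} if some component of $|P|=P(t)$ meets the images of both $P(a)$ and $P(b)$. Equivalently, the homotopy limit of $P$ is nonempty, that is, the terminal weight is a retract of $P$ in $\Ho[\Lambda,\SSet]$. The basic example is the weight $\Delta^0\to\Delta^1\leftarrow\Delta^0$ for homotopy pullbacks. If $P$ is cofibrant and linked, then the homotopy pushout of a span $X$ of cofibrant objects is a homotopy retract of $P\ast X$.

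\begin{defi}\label{types}
The class $\Phi$ is
\begin{enumerate}
\item[(a)] \emph{absolute} if each of its weights is a retract of a representable;
\item[(b)] \emph{of product type} if each of its weights is a finite coproduct of retracts of representables, and $h_a\sqcup h_b\in\Phi^\ast(\Lambda)$;
\item[(c)] \emph{of pullback type} if $\Phi^\ast(\Lambda)$ contains a linked weight and $\Phi^\ast(1)$ contains some $K$ with $H^1(K;\bz)\neq 0$.
\end{enumerate}
\end{defi}

The condition on $K$ says exactly that $S^1$ is a homotopy retract of $K$.

\section{Rigidification}

\begin{propo}\label{prod}
If $\Phi$ is of product type, every $\Phi$-theory $\ct$ admits rigidification.
\end{propo}
\begin{proof}
Each $\varphi_{G,D}$ has the form $\coprod_{k=1}^r\ct(u_k,-)\to\ct(u,-)$ with $u=\prod u_k$, and the models are the functors preserving these \emph{distinguished} products. So models are closed under diagonals of simplicial objects. They are also closed under $\Ex^\infty$, which preserves finite products; for the same reason, $\Ex^\infty$ and $\rho:1\to\Ex^\infty$ are simplicial.

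Any anodyne $j:A\to B$ with $B$ fibrant is a weak equivalence, by Quillen's path object argument. Namely, extend $\rho_A$ to $g:B\to\Ex^\infty A$. By \eqref{tf}, $\Ex^\infty(j)g$ is homotopic to $\rho_B$, and the 2-out-of-6 property applies. Hence a cofibrant $X$ is rigidifiable if $\eta_X$ is a local equivalence.

Let $\cg$ be the class of all $X$ for which $\eta_X$ is a local equivalence. It is closed under filtered colimits and diagonals, since these are homotopy colimits which preserve models. We claim that it contains each $X=\coprod_{i=1}^m\ct(x_i,-)$. Granting this, $\cg$ contains all coproducts of representables, and hence all coproducts of objects $K\times\ct(x,-)$. So it contains the bar construction $B(\ct,\ct,X)$ of an arbitrary $X$. This is a cofibrant replacement of $X$, and the proposition follows.

We prove the claim by induction on $m$. By \ref{sat}(2), we may assume that $X$ is neither a model nor in $\Phi^\ast(\ct)$. It suffices to write $X=X'\sqcup X''$, where $X'\in\Phi^\ast(\ct)$ is the sum of at least two of the summands. Indeed, $X\to FX'\sqcup X''$ is then a local equivalence inverted by $F$, and its codomain has fewer summands. We use the following observation:
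\begin{quote}
if $P\in\Phi^\ast(\ct)$ and both $P(z)$ and $\ct(x,z)$ are nonempty, then $P\sqcup\ct(x,-)\in\Phi^\ast(\ct)$.
\end{quote}
It is \ref{sat}(1) for the weight $h_a\sqcup h_b$ and a span $P\leftarrow\ct(z,-)\to\ct(x,-)$.

Let $u=\prod_{k=1}^r u_k$ be a distinguished product not preserved by $X$, and put $P=\coprod\ct(u_k,-)\in\Phi^\ast(\ct)$. If $r=0$, then $X(u)$ consists of $m$ points and $X\neq P$, so $m\geq 2$. The observation with $z=u$ shows that $X'=\ct(x_1,-)\sqcup\ct(x_2,-)$ works. If $r\geq 1$, then $X(u)$ is the part of
$$
\prod_k X(u_k)=\coprod_{(i_1,\dots,i_r)}\ \prod_k\ct(x_{i_k},u_k)
$$
indexed by the constant sequences. So there are morphisms $f_k:x_{i_k}\to u_k$ with $(i_k)$ not constant. Let $X'$ be the sum of the summands whose indices occur in this sequence. Repeated use of the observation gives $P\sqcup X'\in\Phi^\ast(\ct)$, and the $f_k$ define a retraction of $P\sqcup X'$ onto $X'$.
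\end{proof}

The next proof uses $\infty$-categories. Recall that projective diagram categories in a combinatorial simplicial model category present the corresponding functor $\infty$-categories, and that homotopy colimits present colimits \cite[4.2.4.4, 4.2.4.1]{L}.

\begin{lemma}\label{decomp}
Let $\Phi$ be of pullback type and let $A$ be a homotopy model of a $\Phi$-theory $\ct$. Then $A$ is weakly equivalent to the colimit of a projectively cofibrant diagram $X:\Gamma\to[\ct,\SSet]$ such that
\begin{enumerate}
\item[(i)] $\Gamma$ is a groupoid;
\item[(ii)] each $X_\gamma$ is rigidifiable and weakly equivalent to a homotopy model;
\item[(iii)] $\Aut(\gamma)$ acts freely on $\pi_0X_\gamma(x)$ for all $\gamma\in\Gamma$ and $x\in\ct$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cf$ be the $\infty$-category presented by $[\ct,\SSet]$. The homotopy models form a reflective subcategory $\cl$, with reflector $L$, which is closed under filtered colimits. It contains the representables, because $\ct$ is locally fibrant. Let $\crr\subseteq\cl$ consist of their retracts. Then $\cf$ is the $\infty$-category of presheaves on $\crr$ \cite[5.1.4.9]{L}, and the objects of $\crr$ are rigidifiable by \ref{closure}.

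A span of representables in $\cf$ comes from a strict span $Y$ of representables. Its pushout is a retract of $P\ast Y$, where $P\in\Phi^\ast(\Lambda)$ is linked, and $L(P\ast Y)$ is representable by \ref{sat}. Every span in $\crr$ is a retract of a span of representables: compose its two legs with the chosen retractions and sections. Thus $\crr$ is closed under pushouts in $\cl$. In the same way,
$$
r_x=L(S^1\times\ct(x,-))\in\crr\qquad\text{for each }x\in\ct.
$$

Let $\ce=\crr_{/A}$. It has pushouts, because $A\in\cl$, and $A\simeq\colim_{e\in\ce}e$ in $\cf$. For $e\in\ce$, define an object of $\cf$ by
$$
A_e=\colim_{(e\to e')\in\ce_{e/}}e'\ \simeq\ \colim_{e'\in\ce}\,\Map_\ce(e,e')\times e'.
$$
The $\infty$-category $\ce_{e/}$ has pushouts and an initial object, so it is filtered. Hence $A_e\in\cl$. A filtered colimit can be rewritten as one over a directed poset \cite[\S5.3.1]{L}, so $A_e$ is rigidifiable by \ref{colim}.

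For $e_1\to e_2$, the functor $\ce_{e_2/}\to\ce_{e_1/}$ has a left adjoint given by pushout, so it is cofinal. Thus $e\mapsto A_e$ inverts all morphisms of $\ce^{\op}$. It therefore factors as a functor $\gamma\mapsto A_\gamma$ on the $\infty$-groupoid $\Gamma$ obtained by inverting them. The functor $\ce^{\op}\to\Gamma$ is cofinal and $\colim_{e}\Map_\ce(e,e')$ is contractible. Consequently
$$
\colim_{\gamma\in\Gamma}A_\gamma\simeq\colim_{e\in\ce^{\op}}A_e\simeq\colim_{e'\in\ce}e'\simeq A.
$$

For $r\in\crr$, the functor $\Map(r,-)$ preserves colimits in $\cf$. So we have fibre sequences
$$
\Map(r,A_\gamma)\to\Map(r,A)\to\Gamma,
$$
natural in $r$. Apply this to the morphism $\ct(x,-)\to r_x$ given by the base point of $S^1$. Since $A_\gamma$ and $A$ lie in $\cl$, we find that the square of spaces
$$
\begin{array}{ccc}
A_\gamma(x)^{S^1}&\longrightarrow&A(x)^{S^1}\\
\downarrow&&\downarrow\\
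A_\gamma(x)&\longrightarrow&A(x)
\end{array}
$$
is cartesian. Hence $A_\gamma(x)\to A(x)$ induces isomorphisms on $\pi_i$ for all $i\geq 1$ and all base points. Consider the exact sequence of $A_\gamma(x)\to A(x)\to\Gamma$. It shows that $\pi_1(\Gamma,\gamma)$ acts freely on $\pi_0A_\gamma(x)$. It also shows that $\pi_i(\Gamma,\gamma)=0$ for $i\geq 2$, provided that $A_\gamma(x)$ is nonempty. This holds for some $x$, since $A_\gamma$ receives a morphism from an object of $\crr$. So $\Gamma$ is equivalent to an ordinary groupoid, and we let $X$ be a projectively cofibrant diagram presenting $\gamma\mapsto A_\gamma$.
\end{proof}

\begin{propo}\label{pull}
If $\Phi$ is of pullback type, every $\Phi$-theory $\ct$ admits rigidification.
\end{propo}
\begin{proof}
Every object is locally equivalent to a homotopy model, so it suffices to show that each homotopy model $A$ is rigidifiable. Take $X$ as in \ref{decomp}, with $\Gamma$ skeletal, and take $X\to Y$ as in \ref{colim}. By (ii), the local equivalences $X_\gamma\to Y_\gamma$ are weak equivalences. By (iii), $\Aut(\gamma)$ acts freely on the set of components of each $Y_\gamma(x)$. Therefore
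$$
Z=\colim Y=\coprod_\gamma Y_\gamma/\Aut(\gamma)
$$
is fibrant and is a homotopy colimit. It is weakly equivalent to $A$, so it is a homotopy model. By \ref{colim}, we only have to show that $Z$ is a model.

Recall that a covering of simplicial sets is a map with the unique right lifting property with respect to all $\Delta^0\to\Delta^m$. Equivalently, it is a Kan fibration whose diagonal is a Kan fibration. Each $Y_\gamma\to Z$ is objectwise a covering. For $G\in\Phi$, the functor $\{G,-\}$ preserves fibrations and pullbacks, hence coverings. So the vertical maps in the square
$$
\begin{array}{ccc}
Y_\gamma\{G,D\}&\overset{\cong}{\longrightarrow}&\{G,Y_\gamma D\}\\
\downarrow&&\downarrow\\
Z\{G,D\}&\longrightarrow&\{G,ZD\}
\end{array}
$$
are coverings. The left ones are jointly surjective as $\gamma$ varies, and it follows that the bottom map is a covering. It is also a weak equivalence, so it is an isomorphism.
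\end{proof}

\section{Obstructions and classification}

For $n\geq 0$, let $S=\Delta^n\sqcup_{\partial\Delta^n}\Delta^n$. Let $J_n$ be the poset of nondegenerate simplices of $S$, with a greatest element $t$ added. Thus $J_0=\Lambda$.

\begin{lemma}\label{obst}
Let $\cb$ be a replete full reflective subcategory of $\Phi^\ast(J_n)$ which contains the representables and consists of finite coproducts of representables. Let $K\in\Phi^\ast(1)$ either be empty or have two distinct $n$-simplices, and suppose that the projection $K\times h_t\to h_t$ is a reflection into $\cb$. Then some $\Phi$-theory has a homotopy model which is not weakly equivalent to any fibrant model.
\end{lemma}
\begin{proof}
The simplicial category $\cb$ is locally discrete. It has $\Phi$-weighted colimits and split idempotents, and $K\cdot h_t=h_t$ in it.

\emph{The theory.} Let $k$ be the field with two elements. For $x\in\cb$, let $Hx$ be the quotient of $k[x(t)]$ by the span of the images of the sets $x(j)$, $j\neq t$. We view it as a constant simplicial vector space. Thus $Hh_t=k$, and $Hh_j=0$ for $j\neq t$.

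Let $\cg$ have as objects the pairs $(x,Y)$, where $x\in\cb$ and $Y$ is a degreewise finite simplicial vector space equipped with a monomorphism $Hx\to Y$. Its mapping spaces are
$$
\cg((x,Y),(x',Y'))=\cb(x,x')\times_{\Map(Hx,Y')}\Map(Y,Y').
$$
In simplicial vector spaces, monomorphisms are cofibrations and all objects are fibrant. So these are Kan complexes. Moreover, $\cg$ is essentially small and its idempotents split.

Let $G\in\Phi$ and let $(x_\bullet,Y_\bullet)$ be a diagram in $\cg$ of the appropriate shape. Put $x=G\ast x_\bullet$, computed in $\cb$, and
\begin{equation}\label{po}
Y=Hx\sqcup_{G\ast Hx_\bullet}G\ast Y_\bullet,
\end{equation}
computed in simplicial vector spaces. Since $G$ is cofibrant and finitely presentable, $G\ast Hx_\bullet\to G\ast Y_\bullet$ is a monomorphism and $Y$ is degreewise finite. So $(x,Y)\in\cg$. Substituting \eqref{po} into the formula for mapping spaces shows that $(x,Y)$ is the colimit weighted by $G$. Hence $\ct=\cg^{\op}$ is a $\Phi$-theory.

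The embedding $x\mapsto(x,Hx)$ of $\cb$ into $\cg$ is left adjoint to the projection, so it preserves tensors. We regard $J_n$ as a subcategory of $\ct$ through $j\mapsto(h_j,Hh_j)$. Then $t^K=t$ in $\ct$. Put $y=(h_t,k\oplus k)$, with $Hh_t$ embedded as the first summand. The linear maps $(p,q)\mapsto p+q$ and $(p,q)\mapsto p$ define morphisms $u,v:t\to y$ in $\ct$. They are equalized by $j\to t$ for every $j\neq t$.

\emph{An invariant.} Define $W:J_n\to\SSet$ as follows. For $j\neq t$, $W(j)$ is the subcomplex of $S$ generated by $j$, and $W(t)$ is the cone $CS$. This weight is cofibrant: attach one cell for each $j\neq t$, and then $CS\times h_t$ along $S\times h_t$.

Let $B:\ct\to\SSet$ be fibrant, with $B(j)$ contractible for all $j\in J_n$. The space of morphisms $w:W\to B|J_n$ is then a contractible Kan complex. For any such $w$, the maps $B(u)w_t$ and $B(v)w_t$ agree on $S$, so they define
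$$
\chi_B:CS\sqcup_SCS\to B(y).
$$
The homotopy class of $\chi_B$ does not depend on $w$ and is natural in $B$. So whether $\chi_B$ is null-homotopic depends only on the weak equivalence class of $B$.

\emph{A homotopy model with $\chi$ essential.} Let $W^+(j)\subseteq k[W(j)]$ consist of the chains with coefficient sum $1$. It is a contractible Kan complex. Let $Z=k[CS]/k[S]$ and let $\theta:W^+(t)\to Z$ be the projection. For $x\in\cb$, the space $A_0(x)=[J_n,\SSet](x,W^+)$ is a product of contractible Kan complexes. Since $\theta$ vanishes on $W^+(j)$ for $j\neq t$, it induces a natural map $A_0(x)\to\Map(Hx,Z)$. Define a fibrant $A:\ct\to\SSet$ by
$$
A(x,Y)=A_0(x)\times_{\Map(Hx,Z)}\Map(Y,Z).
$$
For the colimit \eqref{po}, put $M=\Map(G\ast Hx_\bullet,Z)$ and $M'=\Map(G\ast Y_\bullet,Z)$. The comparison map of $A$ is
$$
A_0(x)\times_MM'\to\{G,A_0x_\bullet\}\times_MM'.
$$
Here $M'\to M$ is a Kan fibration, and both $A_0(x)$ and $\{G,A_0x_\bullet\}$ are contractible. So the comparison map is a weak equivalence, and $A$ is a homotopy model.

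We have $A|J_n=W^+$ and $A(y)=W^+(t)\times Z$, with $A(u)=(1,\theta)$ and $A(v)=(1,0)$. Take for $w$ the inclusion $W\to W^+$. The projection of $\chi_A$ to $Z$ is the composite
$$
CS\sqcup_SCS\to CS/S\to Z.
$$
The first map is a weak equivalence between $(n+1)$-spheres. The second induces the mod $2$ Hurewicz map on $\pi_{n+1}$. So $\chi_A$ is not null-homotopic.

\emph{Strict models have $\chi$ null.} Let $B$ be a fibrant model with all $B(j)$ contractible. By \ref{sat}(3), the constant map $B(t)\to B(t)^K$ is an isomorphism. We claim that two $n$-simplices $\sigma,\sigma'$ of $B(t)$ with the same boundary are equal.

If $K$ is empty, $B(t)$ is a point. Otherwise, choose distinct maps $\Delta^n\to K$. Their graphs are two copies of $\Delta^n$ in $K\times\Delta^n$ which meet only over a subcomplex of $\partial\Delta^n$. So $\sigma$ and $\sigma'$ define a map from the union of the graphs to $B(t)$. It extends to $K\times\Delta^n$, since $B(t)$ is a contractible Kan complex. The extension factors through the projection to $\Delta^n$, whence $\sigma=\sigma'$.

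By the claim, for any $w$ the map $w_t|S$ factors through the folding map $S\to\Delta^n$. We are free to change $w_t$ outside $S$, so we may assume that $w_t$ factors through $CS\to C\Delta^n$. Then $\chi_B$ factors through the contractible simplicial set $C\Delta^n\sqcup_{\Delta^n}C\Delta^n$. Hence $B$ is not weakly equivalent to $A$.
\end{proof}

\begin{theo}\label{main}
For a class $\Phi$ of finitely presentable cofibrant simplicial weights, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] every $\Phi$-theory admits rigidification;
\item[(ii)] every homotopy model of every $\Phi$-theory is weakly equivalent to a fibrant model;
\item[(iii)] $\Phi$ is absolute, of product type, or of pullback type.
\end{enumerate}
\end{theo}
\begin{proof}
(iii)$\Rightarrow$(i): If $\Phi$ is absolute, every functor is a model and there is nothing to prove. The other two cases are \ref{prod} and \ref{pull}.

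(i)$\Rightarrow$(ii): This follows from \ref{meaning}.

(ii)$\Rightarrow$(iii): We assume that (iii) fails and contradict (ii). The following three cases are exhaustive.

\emph{Case 1: all members of $\Phi^\ast(1)$ are discrete.} By \ref{sat}(1) and \ref{fibre}, each weight in each $\Phi^\ast(\cc)$ is a finite coproduct of retracts of representables. Since $\Phi$ is not absolute, some $K\in\Phi^\ast(1)$ is empty or has two vertices. No $P\in\Phi^\ast(\Lambda)$ has both $P(a)$ and $P(b)$ nonempty, for such a $P$ would retract onto $h_a\sqcup h_b$ and $\Phi$ would be of product type. So the representables form a reflective subcategory $\cb$ of $\Phi^\ast(\Lambda)$. The reflection of $P$ is $h_a$ if $P(a)$ is nonempty, $h_b$ if $P(b)$ is nonempty, and $h_t$ otherwise. Now apply \ref{obst} with $n=0$.

\emph{Case 2: some member of $\Phi^\ast(1)$ is not discrete, and no weight in $\Phi^\ast(\Lambda)$ is linked.} Components of members of $\Phi^\ast(1)$ are retracts of them, so they are members too. If some connected member $K$ has two vertices, put $n=0$. Otherwise, choose a connected member $K$ with a nondegenerate simplex of dimension $n\geq 1$. Either way, $K$ is connected and has two distinct $n$-simplices.

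Let $P\in\Phi^\ast(J_n)$, and let $P'$ be the summand of $P$ lying over a component of $|P|$. We claim that $\{j\mid P'(j)\neq\emptyset\}$ has a least element. For $n=0$ this holds because $P$ is not linked. For $n\geq 1$ the component has a single vertex $v$. So all vertices of $P'$ lie in $P_v$, which is representable by \ref{fibre}, and the claim follows.

If $j$ is this least element, there is a unique morphism $P'\to h_j$, and it has a section. Every morphism from $P'$ to a coproduct of representables lands in one summand, and so factors uniquely through $h_j$. Summing over the components, we get a reflection of $P$ into finite coproducts of representables. It is a retract of $P$, so it lies in $\Phi^\ast(J_n)$. Hence the finite coproducts of representables belonging to $\Phi^\ast(J_n)$ form a reflective subcategory $\cb$. Since $K$ is connected, $K\times h_t$ reflects to $h_t$, and \ref{obst} applies.

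\emph{Case 3: some $P\in\Phi^\ast(\Lambda)$ is linked.} Then $H^1(K;\bz)=0$ for all $K\in\Phi^\ast(1)$. For such a $K$, the colimit $K'=P\ast(\Delta^0\leftarrow K\to\Delta^0)$ belongs to $\Phi^\ast(1)$ and has the unreduced suspension of $K$ as a homotopy retract. If $K$ had two components, we would get $H^1(K';\bz)\neq 0$. If $K$ were empty, $K'$ would have at least two components. So all members of $\Phi^\ast(1)$ are connected.

Let $\ct$ be the terminal category. Its homotopy models are the Kan complexes $X$ such that $X\to X^{|G|}$ is a weak equivalence for all $G\in\Phi$. Since each $|G|$ is connected and has vanishing $H^1$, the nerve of $\bz$ is a homotopy model.

By \ref{fibre}, vertices of $|P|$ coming from $P(a)$ are distinct from those coming from $P(b)$. So the connected simplicial set $|P|$ has an edge with distinct endpoints, that is, it contains a copy of $\Delta^1$. Let $X$ be a fibrant model. Any map $\Delta^1\to X$ is homotopic to a constant map, so it extends over $|P|$. The extension is constant by \ref{sat}(3). Thus all edges of $X$ are degenerate, and $X$ is not weakly equivalent to the nerve of $\bz$.
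\end{proof}

\begin{coro}\label{dich}
Suppose that $\Phi$ contains the weights for finite products. Then all $\Phi$-theories admit rigidification if and only if either every weight in $\Phi$ is a finite coproduct of retracts of representables, or $\Phi^\ast(\Lambda)$ contains a linked weight.
\end{coro}
\begin{proof}
The class $\Phi$ is not absolute, and $h_a\sqcup h_b\in\Phi^\ast(\Lambda)$. If there is a linked weight, the construction in Case 3, applied to $K=\partial\Delta^1$, shows that $\Phi$ is of pullback type.
\end{proof}

\begin{exam}
(1) Rigidification holds for finite products, as in \cite{Ba} and \cite{Be}, and for binary products. It also holds for every class containing homotopy pullbacks and cotensors with $S^1$, whatever other finitely presentable cofibrant weights are added.

(2) Let $\Phi$ consist of finite products and cotensors with finite simplicial sets, at least one of which is not discrete. Weights which are not linked are closed under coproducts, tensors and retracts. So rigidification fails, by \ref{dich}.

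(3) Rigidification fails for terminal objects alone, where $h_a\sqcup h_b\notin\Phi^\ast(\Lambda)$. It fails for homotopy pullbacks alone, where all members of $\Phi^\ast(1)$ are weakly contractible. It fails for homotopy equalizers alone, where they all have a single vertex.
\end{exam}

\begin{rem}
(1) When \ref{main}(iii) fails, the theory that we constructed has no model structure on $\Mod(\ct)$ making the inclusion into $\cm_\ct$ a right Quillen equivalence. Indeed, such an equivalence would make each homotopy model weakly equivalent to a fibrant model.

(2) A simplicial functor preserving $\Phi$-limits preserves cotensors with the members of $\Phi^\ast(1)$. So, by \ref{noR}, the hypotheses of \cite[3.3]{R} are never satisfied over $\SSet$ by a class of pullback type. By \ref{main}, they can hold there only for classes which are absolute or of product type.
\end{rem}

\end{document}
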